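# Pattern popularity in 123-avoiding permutations: an exact formula, and all coincidences with 132-avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homberger proved that the pattern 231 occurs equally often among the 123-avoiding and the 132-avoiding permutations of each length. We determine all identities of this kind. Beyond length 3, there are none of length 4, and there are $\Theta(3^m/\sqrt m)$ of each length $m\ge5$, which we list explicitly. The proof rests on an exact formula for the total number of occurrences of an arbitrary pattern in the 123-avoiding permutations.

## 1. Introduction

Let $\operatorname{occ}_\sigma(\pi)$ be the number of occurrences of a pattern $\sigma$ in a permutation $\pi$. The *popularity* of $\sigma$ among the $\eta$-avoiding permutations is
$$\operatorname{pop}^{\eta}_n(\sigma)=\sum_{\pi\in \operatorname{Av}_n(\eta)}\operatorname{occ}_\sigma(\pi).$$

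### Previous results

Bóna [3] proved that 213, 231 and 312 are equally popular in $\operatorname{Av}(132)$. Rudolph [13] and Chua and Sankar [5] then classified all coincidences within that class.

Less is known for $\operatorname{Av}(123)$. Cheng, Eu and Fu [4] treated patterns of length 2. Homberger ([7], and Chapter 2 of [8]) treated length 3 and discovered that
$$\operatorname{pop}_n^{123}(231)=\operatorname{pop}_n^{132}(231)\qquad\text{for all }n. \tag{1}$$
He asked in [7] for further coincidences, between classes or within one.

Qiu and Remmel [12] gave recurrences for pattern distributions in both classes, with applications to the popularity of special families. Janson [9, 10] found the first-order asymptotics for every pattern in both classes. For $\operatorname{Av}(123)$, his constant involves polytope volumes and a Brownian excursion integral that he evaluated in special cases.

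To my knowledge, no exact formula for general patterns in $\operatorname{Av}(123)$ was known, and no analogue of (1) for longer patterns.

### The classification

For an integer word $w=w_1\cdots w_n$, let $\operatorname{perm}(w)$ be the permutation formed by the points
$$P_i=\bigl(i+n\lfloor w_i/2\rfloor,\ i+n\lceil w_i/2\rceil\bigr),\qquad 1\le i\le n. \tag{2}$$
These points lie on two lines of slope 1, so $\operatorname{perm}(w)$ avoids 321.

For $m\ge5$, let $\mathcal T_m$ be the set of permutations $\operatorname{perm}(w_1\cdots w_m)$ such that, for some $a\in\{0,1\}$,
$$(w_1,w_2,w_3,w_4)=(a,a+1,a-1,a),\qquad |w_{i+1}-w_i|\le1\quad(4\le i\le m),$$
where $w_{m+1}:=a-2$. For example, $\mathcal T_5=\{24153,31524\}$.

**Theorem 1.** *Let $\rho\in\operatorname{Av}_m(123)$ and $\tau\in \operatorname{Av}_m(132)$, with $m\ge1$. The identity*
$$\operatorname{pop}^{123}_n(\rho)=\operatorname{pop}^{132}_n(\tau)$$
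*holds for all $n$ in the following cases:*

1. *$m=1$;*
2. *$\rho\in\{231,312\}$ and $\tau\in\{213,231,312\}$;*
3. *$m\ge5$, the reverse of $\rho$ lies in $\mathcal T_m$, and $\tau=12\cdots m$.*

*In every other case it holds for only finitely many $n$. Moreover,*
$$|\mathcal T_m|=2\,[z^2](z^{-1}+1+z)^{m-3}=2,\ 6,\ 20,\ 60,\ 180,\ 532,\dots\qquad(m=5,6,\dots).$$

Case 2 is the result of Bóna and Homberger. Case 3 and the completeness of the list are new. The smallest new identity is
$$\operatorname{pop}_n^{123}(35142)=\operatorname{pop}_n^{132}(12345)=1,\ 16,\ 157,\dots\qquad(n=5,6,7,\dots).$$
Patterns of different lengths cannot agree for all $n$, as one sees by taking $n$ to be the smaller length.

### The exact formula

Reversal exchanges $\operatorname{Av}(123)$ and $\operatorname{Av}(321)$, and from now on we work with the latter. Put
$$a_n(\sigma)=\operatorname{pop}_n^{321}(\sigma),\qquad F_\sigma=\sum_n a_n(\sigma)x^n.$$
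Let $C=\sum_n\mathrm{Cat}_n x^n$ be the Catalan series, and set
$$q=C-1=xC^2,\qquad y=\frac q{1-q}=\frac{xC}{\sqrt{1-4x}}.$$
We write $t_+=\max(t,0)$. The *blocks* of a permutation are its sum-indecomposable components.

A *helix* of length $m$ is an integer sequence $v=(v_i)_{i\in\mathbb Z}$ with $v_{i+m}=v_i-2$, considered up to translation of the index. Its *windows* are the words $v_{j+1}\cdots v_{j+m}$. Formula (2), with $n=m$, gives $P_{i+m}=P_i$. Hence all windows define the same permutation $\operatorname{perm}(v)$.

Let $\mathcal H(\sigma)$ be the set of helices with $\operatorname{perm}(v)=\sigma$, and define
$$E(v)=\sum_{i=1}^m(v_{i+1}-v_i-1)_+,\qquad H_\sigma=y^m\sum_{v\in\mathcal H(\sigma)}q^{E(v)}.$$
For the empty pattern, $H_\varnothing=1$ and $F_\varnothing=1+q$.

Finally, with $j_0=j_\ell=0$, put
$$M(r;i,j)=[s^it^j]\left(\frac{(1+s)(1+t)}{1-st}\right)^{r},\qquad
\kappa(m_1,\dots,m_\ell)=\sum_{j_1,\dots,j_{\ell-1}\ge1}\ \prod_{c=1}^{\ell}M(m_c;j_{c-1},j_c).$$
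The sum is finite, because $M(r;i,j)=0$ when $|i-j|>r$.

**Theorem 2.** *Let $\sigma\in\operatorname{Av}_m(321)$, $m\ge1$, have blocks $\sigma^1,\dots,\sigma^\ell$ of lengths $m_1,\dots,m_\ell$.*

**(a)** *We have*
$$F_\sigma=H_\sigma-\frac q{1+q}\Bigg(\sum_{\substack{\sigma=\alpha\oplus\beta\\ \alpha,\beta\ne\varnothing}}H_\alpha F_\beta+\sum_{\sigma=\alpha\oplus1\oplus\beta}H_\alpha F_\beta\Bigg), \tag{3}$$
*where $\alpha$ and $\beta$ may be empty in the second sum. In particular, $F_\sigma=H_\sigma$ if $\sigma$ is a block of length at least 2.*

**(b)** *For every block $\alpha$, the number $\nu(\alpha)=|\mathcal H(\alpha)|$ is finite and positive, and $\nu(1)=2$. In general,*
$$H_\sigma=\frac{y^m}{(1-q^2)^{\ell-1}}\sum_{v\in\mathcal H(\sigma)\text{ tight}}q^{E(v)}(1+q-q^2)^{\operatorname{bd}(v)}. \tag{4}$$
*Tight helices and the statistic $\operatorname{bd}$ are defined in Section 5. The number of terms in (4) is*
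$$N_\sigma=\kappa(m_1,\dots,m_\ell)\prod_{c=1}^\ell\nu(\sigma^c).$$

**(c)** *The series $F_\sigma$ lies in $\mathbb Z[q,(1-q^2)^{-1}]\subset\mathbb Q(x,\sqrt{1-4x})$, and*
$$a_n(\sigma)\sim 2^{1-\ell}N_\sigma\,\Lambda_{m+\ell-1}(n),\qquad\text{where}\quad \Lambda_k(n)=\frac{4^n\,n^{k/2-1}}{2^k\,\Gamma(k/2)}.$$

Here are some instances. The first three rows agree with Homberger's data after reversal.

| $\sigma$ | $F_\sigma$ | first nonzero coefficients |
|---|---|---|
| 231, 312 | $y^3$ | 1, 9, 57, 312 |
| 132, 213 | $y^3(1+2y)$ | 1, 11, 81, 500 |
| 123 | $y^3(1+q+6y+4y^2)$ | 1, 16, 144, 1016 |
| 2143 | $y^4(1+q+3q^2)/(1-q^2)$ | 1, 13 |
| 24153 | $y^5(1+q)$ | 1, 16, 157 |

The encoding (2) is a variant of Waton's drawing on two parallel lines [14] and of the omnibus encoding of Albert, Brignall, Ruškuc and Vatter [1]. The key new step is that the contributions of the windows of a helix telescope (Section 3).

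## 2. Words and coloured permutations

A *coloured permutation* has its entries coloured 0 or 1 so that, in every inversion, the earlier entry has colour 1 and the later entry has colour 0. A permutation admits a colouring exactly when it avoids 321. Its blocks of length 1 can then be coloured freely, and all other colours are forced.

Giving $P_i$ the colour $w_i\bmod 2$ makes $\operatorname{perm}(w)$ a coloured permutation. Its points are ordered horizontally by $(\lfloor w_i/2\rfloor,i)$ and vertically by $(\lceil w_i/2\rceil,i)$, both lexicographically. Consequently, the entries corresponding to a subword $u$ of $w$ form the pattern $\operatorname{perm}(u)$.

Call $w$ *admissible* if its letters are positive, $w_1\le2$, and $w_{i+1}\le w_i+1$ for all $i$.

**Lemma 3.** *The map $\operatorname{perm}$ is a bijection from admissible words of length $n$ to coloured permutations of length $n$.*

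*Proof.* The words $1w_1\cdots w_n$ with $w$ admissible record the heights reached by the up-steps of Dyck paths of semilength $n+1$. So there are $\mathrm{Cat}_{n+1}$ admissible words.

The 321-avoiding blocks have generating function $1-1/C=xC$. Coloured permutations therefore have generating function $1/(1-xC-x)=C^2$, and there are $\mathrm{Cat}_{n+1}$ of these too. It remains to prove injectivity.

Let $w|_t$ be the subword of letters equal to $t$ or $t+1$. Read from left to right, the entries of $\operatorname{perm}(w)$ carry the letters $w|_0\,w|_2\,w|_4\cdots$. Read from bottom to top, they carry $w|_1\,w|_3\cdots$.

For $t\ge2$, admissibility implies that $w|_t$ either begins with $t$, or is empty together with all later $w|_s$. Thus, for every $t\ge0$, the word $w|_t$ is followed in its reading by nothing or by the letter $t+2$.

Suppose $w|_s$ is known for all $s<t$. Then we know where $w|_t$ starts in its reading, and how many letters $t$ it contains (none if $t=0$). It occupies the longest interval starting there that has this number of entries of colour $t\bmod2$. The colours determine its letters. So the coloured permutation determines every $w|_t$.

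Finally, suppose that distinct admissible words $w,w'$ have the same restrictions. After deleting their common prefix, we may assume they begin with $a$ and $b$ respectively, where $a<b$. Then $w'|_{b-1}$ begins with $b$. But $w|_{b-1}$ cannot begin with $b$, because $w$ rises by at most 1 at each step. This is a contradiction. ∎

## 3. The telescoping sum

Let $\widetilde F_\sigma=\sum_\pi \operatorname{occ}_\sigma(\pi)x^{|\pi|}$, summed over coloured permutations $\pi$. Colours are ignored when counting occurrences.

**Proposition 4.** $\widetilde F_\sigma=C^2H_\sigma$.

*Proof.* The empty pattern was covered in Lemma 3, so let $m=|\sigma|\ge1$.

For $a,b\ge1$, let $K(a,b)$ count by length the nonempty positive words $u$ that end in $b$ and are such that $au$ rises by at most 1 at each step. Recording the heights of up-steps identifies these words with $\pm1$ paths from $a$ to $b-1$ that stay nonnegative, followed by one up-step. Each up-step has weight $x$.

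Put $B=(1-4x)^{-1/2}$. Unrestricted paths with displacement $d$ have generating function $BC^{-d}q^{d_+}$. A path from $a$ to $b-1$ that visits $-1$ consists of a first passage to $-1$, counted by $C^{a+1}$, and an unrestricted path with displacement $b$. Subtracting these paths and using $xBC=y$ gives
$$K(a,b)=yC^{a-b}\bigl(q^{(b-a-1)_+}-q^b\bigr).$$
The possibly empty continuations after a letter $a$ correspond to nonnegative paths from $a$ to $0$. They are counted by $C^{a+1}$.

Fix a helix $v$, and put
$$e_i=(v_{i+1}-v_i-1)_+,\qquad \mu_i=v_{i+1}-e_i=\min(v_i+1,v_{i+1}),\qquad \varphi_i=1-q^{(\mu_i)_+}.$$
Then $e_{i+m}=e_i$ and $\mu_{i+m}=\mu_i-2$.

Let $W_j$ count admissible words with a marked subword equal to $v_{j+1}\cdots v_{j+m}$. We claim that
$$W_j=C^2y^mq^{E(v)}(T_j-T_{j+1}),\qquad\text{where}\quad T_j=\varphi_j\varphi_{j+1}\cdots\varphi_{j+m-1}. \tag{5}$$
It suffices to treat $j=0$. If $v_1,\dots,v_m\ge1$, then
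$$W_0=K(1,v_1)\Big(\prod_{i=1}^{m-1}K(v_i,v_{i+1})\Big)C^{v_m+1}
=C^2y^m\bigl(q^{(v_1-2)_+}-q^{v_1}\bigr)\prod_{i=1}^{m-1}q^{e_i}\varphi_i .$$
Here $v_0=v_m+2\ge3$. If $v_1\ge2$, then $\mu_0\ge2$. If $v_1=1$, then $\mu_0=1$ and $e_0=0$. In both cases
$$q^{(v_1-2)_+}-q^{v_1}=q^{e_0}(\varphi_0-\varphi_m),$$
which gives (5).

If instead $v_i\le0$ for some $1\le i\le m$, then $W_0=0$. Also $\varphi_{i-1}=\varphi_{i-1+m}=0$, so $T_0=T_1=0$. This proves (5) in all cases.

Now $T_j=0$ for large $j$, and $T_j\to1$ as a formal power series when $j\to-\infty$. Hence
$$\sum_{j\in\mathbb Z}W_j=C^2y^mq^{E(v)}.$$

Every integer word of length $m$ is a window of exactly one helix. It occurs there at exactly one position, since a repeated window would make the helix periodic and hence bounded. By Lemma 3, summing over $v\in\mathcal H(\sigma)$ gives $\widetilde F_\sigma$. ∎

*Proof of Theorem 2(a).* Coloured permutations with no singleton block of colour 0 are in bijection with $\operatorname{Av}(321)$. Every other coloured permutation is uniquely $\pi'\oplus1\oplus\pi''$, where the displayed entry is its last singleton block of colour 0. An occurrence of $\sigma$ either omits or uses this entry, so
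$$\widetilde F_\sigma=F_\sigma+x\sum_{\sigma=\alpha\oplus\beta}\widetilde F_\alpha F_\beta+x\sum_{\sigma=\alpha\oplus1\oplus\beta}\widetilde F_\alpha F_\beta,$$
with empty $\alpha,\beta$ allowed in both sums.

Substitute $\widetilde F_\alpha=C^2H_\alpha$, $xC^2=q$ and $C=1+q$. The two extreme terms of the first sum contribute $qF_\sigma$ and $q(1+q)H_\sigma$. Solving for $F_\sigma$ gives (3). ∎

## 4. The helices of a block

Fix a coloured permutation $\sigma$ of length $m$. A *lift* is a pair $(p,t)$, where $p\in\{1,\dots,m\}$ indexes an entry and the *level* $t\in\mathbb Z$ is congruent modulo 2 to the colour of that entry. Its *shift* is $(p,t-2)$.

An *arrangement* is a listing of all lifts in a doubly infinite sequence such that the shift preserves the order and each lift precedes its shift. Only the order matters. The shift has $m$ orbits, so it moves every lift exactly $m$ places. The levels of an arrangement therefore form a helix.

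In a helix with coloured permutation $\sigma$, label position $i$ by $(p,v_i)$, where $p$ is the entry represented by $P_i$. By (2), the positions with levels $2k$ and $2k+1$ appear in the horizontal order of their points. Those with levels $2k-1$ and $2k$ appear in vertical order. Thus the helices of $\sigma$ correspond bijectively to the arrangements satisfying:

> **(∗)** For each $t$, the lifts of levels $t$ and $t+1$ appear in the left-to-right order of their entries if $t$ is even, and in the bottom-to-top order if $t$ is odd.

For $m\ge2$, a *jump* of a helix is a step with $|v_{i+1}-v_i|\ge2$. To *flip* it is to exchange the letters in positions $i+km$ and $i+1+km$ for all $k$. A flip preserves (∗). Different jumps in one period reverse different pairs of lifts, so their flips give distinct new helices.

**Lemma 5.** *The helices of a coloured permutation $\sigma$ of length $m\ge2$ form a nonempty set that is connected under flips. This set is finite if and only if $\sigma$ is a block.*

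*Proof.* The set is nonempty by Lemma 3.

Take $\xi\in\mathbb R^m$ with $\xi_1=0$ and with no $\xi_p-\xi_{p'}$ an integer for $p\neq p'$. Listing the lifts $(p,t)$ in increasing order of $\xi_p-\lfloor t/2\rfloor$ gives an arrangement. Every arrangement arises in this way: let $m\xi_p$ be the position of the lift of $p$ at level 0 or 1, normalised so that $\xi_1=0$.

Two vectors give the same arrangement exactly when all the numbers $\lfloor \xi_p-\xi_{p'}\rfloor$ agree. So arrangements correspond to *alcoves*, the regions cut out by the hyperplanes $\xi_p-\xi_{p'}\in\mathbb Z$ (compare [11]). Condition (∗) becomes
$$\xi_1<\dots<\xi_m,\qquad\text{and the numbers }\xi_p+\operatorname{colour}(p)\text{ are ordered as the values }\sigma_p. \tag{6}$$

This region is convex. A generic segment between two of its alcoves crosses one hyperplane at a time. Each crossing exchanges two adjacent lifts, together with their shifts. By (∗) their levels differ by at least 2, so the crossing is a flip.

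If $p<p'$ form an inversion, then (6) gives $0<\xi_{p'}-\xi_p<1$. The inversion graph of a block is connected, so for a block the region is bounded. If $\sigma$ is not a block, adding any positive integer to all coordinates of its last block preserves (6), and this gives infinitely many alcoves. ∎

A block of length at least 2 has a unique colouring. The block $1$ has two helices, one even and one odd. This proves the first sentence of Theorem 2(b).

**Proposition 6.** *Let $\sigma\in\operatorname{Av}_m(321)$ with $m\ge2$.*

1. *$\sigma$ is a block with $\nu(\sigma)=1$ if and only if it has a helix without jumps. In that case $F_\sigma=y^m$.*
2. *$\sigma$ is a block with $\nu(\sigma)=2$ if and only if $m\ge5$ and $\sigma\in\mathcal T_m$. In that case $F_\sigma=(1+q)y^m$.*

*Moreover, $|\mathcal T_m|=2[z^2](z^{-1}+1+z)^{m-3}$ for $m\ge5$.*

*Proof.* Part 1 follows from Lemma 5 and Theorem 2(a), since a helix without jumps has $E=0$.

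Suppose $\sigma$ is a block with $\nu(\sigma)=2$. Then $m\ge3$, because 21 has the jump-free helix $\dots,2,1,0,\dots$. The two helices differ by a flip, and each has exactly one jump per period. Around the jump they read $a,b,c,d$ and $a,c,b,d$, say with $b\ge c+2$.

Each of $a$ and $d$ is within 1 of both $b$ and $c$. The two factors are therefore
$$a,\ a+1,\ a-1,\ a\qquad\text{and}\qquad a,\ a-1,\ a+1,\ a .$$
The other $m-3$ steps lie in $\{-1,0,1\}$ and sum to $-2$, so $m\ge5$. Moving by whole periods makes $a\in\{0,1\}$. Hence $\sigma\in\mathcal T_m$.

Conversely, take the helix of a word in the definition of $\mathcal T_m$. It and its flip each have one jump per period. By Lemma 5 they are the only helices of their coloured permutation, which is therefore a block. Their values of $E$ are 0 and 1, so $F_\sigma=(1+q)y^m$.

The defining word is determined by $\sigma$, because only one of the two helices has a descending jump. Counting the choices of $a$ and of the remaining $m-3$ steps gives $|\mathcal T_m|$. ∎

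## 5. Patterns with several blocks

Let $\sigma=\sigma^1\oplus\dots\oplus\sigma^\ell$. Let $\mathcal A$ be the set of arrangements, over all colourings of $\sigma$, whose restriction to each block satisfies (∗). A member of $\mathcal A$ lies in $\mathcal H(\sigma)$ exactly when it satisfies the following condition for each $1\le c<\ell$:

> **(O$_c$)** A lift from block $c$ precedes a lift from block $c+1$ whenever their levels differ by at most 1.

### Twists

For $1\le c<\ell$, write an arrangement as $\cdots A_0B_0A_1B_1\cdots$. Here the $A_r$ are the maximal runs of lifts from blocks $\le c$, and the $B_r$ are the maximal runs from blocks $>c$. The *twist* $S_c$ replaces the arrangement by
$$\cdots A_0B_{-1}A_1B_0A_2B_1\cdots.$$
This is a bijection of $\mathcal A$. We may regard it as moving only the runs $B_r$, each into the place of the next. Equally, it moves only the runs $A_r$, each into the place of the previous one.

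The twists commute. Indeed, for $c<c'$, regard $S_c$ as moving the runs from blocks $\le c$, and $S_{c'}$ as moving the runs from blocks $>c'$. They then permute the contents of disjoint sets of places.

Condition (O$_c$) is unaffected by $S_{c'}$ for $c'\ne c$, because that twist preserves the relative order of the lifts from blocks $c$ and $c+1$.

Up to shifts, (O$_c$) is a finite nonempty list of requirements that some $A_r$ precede some $B_s$. After $S_c^k$ is applied, such a requirement holds exactly when $k\ge r-s$. Hence there is an integer $h_c(v)$ such that $S_c^kv$ satisfies (O$_c$) exactly when $k\ge-h_c(v)$. The twist $S_c$ increases $h_c$ by 1 and preserves every other $h_{c'}$.

Call $v$ *tight* if all $h_c(v)=0$. When $\ell=1$, every helix is tight. Each orbit of the twists on $\mathcal A$ contains exactly one tight helix. Every member of $\mathcal H(\sigma)$ is uniquely
$$S_1^{k_1}\cdots S_{\ell-1}^{k_{\ell-1}}v,\qquad v\text{ tight},\quad k_1,\dots,k_{\ell-1}\ge0. \tag{7}$$

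### Proof of (4)

A *bond* of $v\in\mathcal H(\sigma)$ is a step joining lifts of equal level from different blocks. Let $\operatorname{bd}(v)$ be the number of bonds per period.

At a bond, $P_{i+1}=P_i+(1,1)$. So it joins the last entry of some block $c$ to the first entry of block $c+1$, and there is at most one bond per period for each $c$. A bond at $c$ forces $h_c(v)=0$. Twists $S_{c'}$ with $c'\ne c$ neither create nor destroy it.

Let $p$ lie in an earlier block than $p'$. By (∗), and because each lift precedes its shift, $(p,t)$ precedes $(p',t')$ whenever $t'\le t+1$. This has two consequences.

- At a step to an earlier block, $v_{i+1}\le v_i-2$.
- At a step to a later block, $v_{i+1}\ge v_i$. Indeed, the lift in position $i+1-m$ has level $v_{i+1}+2$ and precedes position $i$.

Therefore $E-\operatorname{bd}$ is the sum over one period of the following contributions:

- $(v_{i+1}-v_i-1)_+$ for a step within a block;
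- $v_{i+1}-v_i-1$ for a step to a later block;
- $0$ for a step to an earlier block.

The twist $S_c$ alters only the steps between the runs $A_r$ and $B_s$. Suppose there are $j$ runs of each kind per period. Let $\lambda_r$ be the last level in $A_r$, and $f_r$ the first level in $B_r$. The twist replaces
$$\sum_{r=1}^j(f_r-\lambda_r-1)\qquad\text{by}\qquad\sum_{r=1}^j(f_{r-1}-\lambda_r-1).$$
So it increases $E-\operatorname{bd}$ by $f_0-f_j=2$.

The value of $E$ on the helix (7) is thus
$$E(v)+2\sum_ck_c-\#\{c:\ k_c>0\text{ and }v\text{ has a bond at }c\}.$$
Summing over $k_c\ge0$ gives a factor $(1+q-q^2)/(1-q^2)$ if $v$ has a bond at $c$, and $1/(1-q^2)$ otherwise. This proves (4).

### The number of tight helices

We count the orbits on $\mathcal A$. Twists preserve the coloured helix of each block, and these helices can be chosen in $\prod_c\nu(\sigma^c)$ ways. Fix one choice.

The *$c$-th profile* of an arrangement is the word obtained by keeping the lifts from block $c$, replacing each maximal run from earlier blocks by ↓, and replacing each maximal run from later blocks by ↑.

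For $1\le c<\ell$, let $j_c\ge1$ be the number of maximal runs from blocks $\le c$ per period, and put $j_0=j_\ell=0$. Per period, the $c$-th profile has $j_{c-1}$ symbols ↓ and $j_c$ symbols ↑.

Each of the $m_c$ gaps per period between consecutive lifts contains an alternating word in ↓ and ↑, possibly empty. Alternating words have generating function $(1+s)(1+t)/(1-st)$. So there are $M(m_c;j_{c-1},j_c)$ possible $c$-th profiles.

For each $c<\ell$, the arrangement also determines an order-preserving *matching* between the symbols ↓ of profile $c+1$ and the intervals between consecutive symbols ↑ of profile $c$. Both represent the maximal runs from blocks $\le c$.

Conversely, any profiles with compatible numbers $j_c\ge1$, together with any such matchings, come from a unique arrangement. To construct it, let $R_1$ be the first profile. Form $R_{c+1}$ from profile $c+1$ by replacing each ↓ with the matched factor of $R_c$ between consecutive symbols ↑. The result is shift-invariant, because both matched sequences have $j_c$ terms per period. Since equal arrows are never adjacent, the substituted factors are nonempty and are exactly the maximal runs from blocks $\le c$. The arrangement is $R_\ell$.

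For fixed profiles, the possible $c$-th matchings are the translates of one of them, indexed by $\mathbb Z$. The twist $S_c$ translates this matching by one step.

It changes no profile and no other matching. Indeed, each of these is determined either by the word in which the runs $A_r$ are collapsed to ↓, or by the word in which the runs $B_r$ are collapsed to ↑. The twist $S_c$ preserves both words.

Orbits therefore correspond to compatible sequences of profiles, and there are $\kappa(m_1,\dots,m_\ell)$ of these. This completes the proof of Theorem 2(b). ∎

### Proof of Theorem 2(c)

By (4), $H_\sigma$ lies in $\mathbb Z[q,(1-q^2)^{-1}]$, and
$$H_\sigma\sim2^{1-\ell}N_\sigma(1-q)^{-(m+\ell-1)}\qquad(q\to1).$$
By induction on $m$, the correction terms in (3) lie in the same ring and have poles of order at most $m+\ell-2$ at $q=1$. So both statements hold for $F_\sigma$ as well.

With $s=\sqrt{1-4x}$, we have
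$$q=\frac{1-s}{1+s}=\frac{(1-s)^2}{4x},\qquad \frac1{1-q}=\frac{1+s}{2s},\qquad\frac1{1+q}=\frac{1+s}2. \tag{8}$$
Every $R$ in our ring is thus analytic for $x\in\mathbb C\setminus[\frac14,\infty)$. Singularity analysis [6, Chapter VI] gives, for $k\ge1$ and $A\ne0$,
$$R\sim A(1-q)^{-k}\ \text{ as }q\to1\quad\Longrightarrow\quad[x^n]R\sim A\,\Lambda_k(n). \tag{9}$$
This proves (c). ∎

## 6. Proof of Theorem 1

### The class Av(132)

Write $b_n(\tau)=\operatorname{pop}^{132}_n(\tau)$, and define $g_\tau$ by $\sum_nb_n(\tau)x^n=Cg_\tau$. Thus $g_\varnothing=1$. The recursion and the degree statement below are known (see Bóna [2, 3] and Janson [9]). We include the proof because we need the bound on the leading coefficient.

**Lemma 7.** *Let $\tau\in\operatorname{Av}_m(132)$, $m\ge1$, have $d$ descents. Then $g_\tau$ is a polynomial in $y$ of degree $m+d$. Its leading coefficient $\gamma_\tau$ satisfies $1\le\gamma_\tau\le\mathrm{Cat}_d$, with $\gamma_\tau=\mathrm{Cat}_d$ if $\tau$ is decreasing. Consequently*
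$$b_n(\tau)\sim2\gamma_\tau\Lambda_{m+d}(n).$$

*Proof.* Every nonempty 132-avoider is uniquely $(\pi'\oplus1)\ominus\pi''$ with $\pi',\pi''\in\operatorname{Av}(132)$. Write $\tau=(\tau'\oplus1)\ominus\tau''$ likewise. Separate the occurrences of $\tau$ according to whether they use the maximum. Since $xC/(1-2xC)=y$, this gives
$$g_\tau=y\Bigg(g_{\tau'}g_{\tau''}+\sum_{\substack{\tau=\alpha\ominus\beta\\ \alpha,\beta\ne\varnothing}}g_\alpha g_\beta\Bigg). \tag{10}$$

We argue by induction. If $\tau''$ is empty, then $g_\tau=yg_{\tau'}$ and $\tau'$ has $d$ descents, so the claims follow.

Otherwise $yg_{\tau'}g_{\tau''}$ has degree $m+d-1$. The sum is nonempty, and each $yg_\alpha g_\beta$ has degree $m+d$, since $\alpha$ and $\beta$ have $d-1$ descents in total. Different splittings give different numbers of descents in $\alpha$. Hence
$$\gamma_\tau=\sum\gamma_\alpha\gamma_\beta\le\sum_{i+j=d-1}\mathrm{Cat}_i\,\mathrm{Cat}_j=\mathrm{Cat}_d,$$
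with equality if $\tau$ is decreasing. The asymptotic formula follows from (9), since $C=1+q$. ∎

### A lower bound in Av(321)

**Lemma 8.** *If $\sigma\in\operatorname{Av}(321)$ has $\ell\ge2$ blocks, then $N_\sigma\ge2^\ell\,\mathrm{Cat}_{\ell-1}$. The inequality is strict unless $\sigma$ is increasing, $132$ or $213$.*

*Proof.* For $(i,j)\ne(0,0)$, the number $M(1;i,j)$ equals 2 if $i=j$, equals 1 if $|i-j|=1$, and is 0 otherwise. So $\kappa(1,\dots,1)$, with $\ell$ arguments, counts Motzkin paths of length $\ell-2$ with two kinds of level step. There are $\mathrm{Cat}_{\ell-1}$ such paths.

For $(i,j)\ne(0,0)$, the binomial theorem gives $M(r;i,j)\ge rM(1;i,j)$. Since $\nu(1)=2$, every block satisfies
$$\nu(\sigma^c)\,M(m_c;i,j)\ge2M(1;i,j).$$
Comparing the sums for $N_\sigma$ and $2^\ell\kappa(1,\dots,1)$ term by term proves the inequality. It is strict in each of the following cases.

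- *Some $m_c\ge3$.* The term with $j_1=\dots=j_{\ell-1}=1$ is strictly larger.
- *$m_c=2$ for some $1<c<\ell$.* The same term is strictly larger, since $M(2;1,1)=6>4$.
- *$m_1=2$, and either $\ell\ge3$ or $m_2=2$.* The term with $j_1=2$ and $j_2=\dots=j_{\ell-1}=1$ is positive for $\sigma$, but vanishes in $\kappa(1,\dots,1)$. The case $m_\ell=2$ is symmetric.

Only the block lengths $(1,\dots,1)$, $(1,2)$ and $(2,1)$ remain. ∎

### The listed identities hold

Let $\sigma$ be the reverse of $\rho$, so that $\operatorname{pop}_n^{123}(\rho)=a_n(\sigma)$. Case 1 is trivial.

In Case 3, (10) gives $Cg_{12\cdots m}=(1+q)y^m$. By Proposition 6, this equals $F_\sigma$ for every $\sigma\in\mathcal T_m$. That proposition also gives $|\mathcal T_m|$.

Case 2 is known, and it also follows quickly from Theorem 2. The four tight helices of 132 have windows $(a,a+1,a)$ and $(a,a+2,a+1)$ with $a\in\{0,1\}$. They have no bonds, so $H_{132}=2y^3/(1-q)$. With $H_1=2y$ and $F_{21}=y^2$, equation (3) gives $F_{132}=y^3(1+2y)$. By reverse-complement symmetry, $F_{213}=F_{132}$. On the other side, (10) gives $g_{213}=g_{231}=g_{312}=y^3(1+y)$, and $C(1+y)=1+2y$.

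### There are no others

Let $m\ge2$, and suppose $a_n(\sigma)=b_n(\tau)$ for infinitely many $n$. Let $\sigma$ have $\ell$ blocks, and let $\tau$ have $d$ descents. Theorem 2(c) and Lemma 7 force
$$d=\ell-1,\qquad N_\sigma=2^\ell\gamma_\tau\le2^\ell\,\mathrm{Cat}_{\ell-1}.$$

If $\ell=1$, then $\tau$ is increasing and $\nu(\sigma)=2$. By Proposition 6, we are in Case 3.

If $\ell\ge2$, Lemma 8 leaves two possibilities. In the first, $\sigma\in\{132,213\}$ and $d=1$, which is Case 2. In the second, $\sigma=12\cdots m$ and $\tau=m\cdots21$. We exclude this pair by comparing the deficits
$$D_n=\binom nm\mathrm{Cat}_n-a_n(12\cdots m),\qquad D'_n=\binom nm\mathrm{Cat}_n-b_n(m\cdots21).$$
Each is the total popularity of all other patterns of length $m$ in its class.

Counting $m$-sets of entries with a marked inversion gives
$$\binom{n-2}{m-2}a_n(21)=\sum_{\alpha\in\operatorname{Av}_m(321)}\operatorname{occ}_{21}(\alpha)\,a_n(\alpha).$$
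By Theorem 2(c), both this sum and $D_n$ are dominated by the patterns with $m-1$ blocks. Each of these has exactly one inversion. Since $a_n(21)\sim4^{n-1}$, we obtain
$$D_n\sim \frac{4^{n-1}n^{m-2}}{(m-2)!}=4^{m-2}\Lambda_{2m-2}(n).$$

For $D'_n$, let $u_m=g_{m\cdots21}$ and $t_m=\sum_{\alpha\in\operatorname{Av}_m(132)}g_\alpha$, with $u_0=t_0=1$. Equation (10) gives
$$u_m=y\Big(u_{m-1}+\sum_{i=1}^{m-1}u_iu_{m-i}\Big),\qquad 
t_m=y\Big(\sum_{i=0}^{m-1}t_it_{m-1-i}+\sum_{i=1}^{m-1}t_it_{m-i}\Big).$$
For $m\ge1$, both polynomials have leading term $\mathrm{Cat}_{m-1}y^{2m-1}$. Put $\delta_m=[y^{2m-2}](t_m-u_m)$. Then $\delta_1=0$, and subtracting the two recurrences gives
$$\delta_m=\mathrm{Cat}_{m-2}+2\sum_{i=1}^{m-1}\mathrm{Cat}_{i-1}\,\delta_{m-i}\qquad(m\ge2).$$
Hence $\sum_m\delta_mz^m=z^2C(z)/\sqrt{1-4z}$, so $\delta_m=\frac12\binom{2m-2}{m-1}$ for $m\ge2$. By (9),
$$D'_n\sim\binom{2m-2}{m-1}\Lambda_{2m-2}(n).$$

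The ratio $\binom{2m-2}{m-1}/4^{m-2}$ is strictly decreasing in $m$. It equals $70/64$ at $m=5$ and $252/256$ at $m=6$, so it is never 1. Thus $D_n\ne D_n'$ for large $n$, and Theorem 1 is proved. ∎

The last step also shows that, for large $n$, the decreasing pattern of length $m$ is more popular in $\operatorname{Av}_n(123)$ when $2\le m\le5$, and more popular in $\operatorname{Av}_n(132)$ when $m\ge6$.

## 7. Further consequences

The first consequence is an analogue for $\operatorname{Av}(123)$ of Bóna's exponentially many coincidences within $\operatorname{Av}(132)$.

**Corollary 9.** *Fix $m\ge2$. For all large $n$, the least popular 123-avoiding patterns of length $m$ in $\operatorname{Av}_n(123)$ are exactly the reverses of the patterns that have a jump-free helix. These patterns are equally popular for every $n$, and their number is*
$$\frac2m[z^2](z^{-1}+1+z)^m=1,\ 2,\ 5,\ 12,\ 30,\ 76,\dots\qquad(m=2,3,\dots).$$

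*Proof.* By Theorem 2(c), the asymptotically least popular patterns in $\operatorname{Av}(321)$ are the blocks with $\nu=1$. By Proposition 6, they correspond bijectively to the jump-free helices, and all have series $y^m$. Each such helix has exactly $m$ windows whose first letter is 0 or 1. There are $2[z^2](z^{-1}+1+z)^m$ such windows in total. ∎

**Corollary 10 (all mixed moments).** *For any patterns $\sigma_1,\dots,\sigma_r$, the sequence*
$$\sum_{\pi\in\operatorname{Av}_n(123)}\operatorname{occ}_{\sigma_1}(\pi)\cdots\operatorname{occ}_{\sigma_r}(\pi)$$
*has its generating function in $\mathbb Z[q,(1-q^2)^{-1}]$. For large $n$ it equals $f(n)4^n+h(n)\mathrm{Cat}_n$, where $f$ is a polynomial and $h$ is a rational function.*

*Proof.* Classify the $r$-tuples of occurrences by the pattern formed by their union. This writes the product as a finite integer combination of single pattern counts, so Theorem 2(c) applies. By (8), the generating function lies in $\mathbb Q[x^{\pm1},(1-4x)^{\pm1/2}]$, which gives the stated form. ∎

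Finally, Janson [10, Section 3] attaches a polytope $\Pi_\sigma$ to each 321-avoiding block $\sigma$ of length $m\ge2$. It is defined by $0=\xi_1\le\dots\le\xi_m$ and one inequality for each pair $i<j$ with $\sigma_i>i$ and $\sigma_j\le j$. That inequality is $\xi_j\le\xi_i+1$ if $\sigma_i>\sigma_j$, and $\xi_j\ge\xi_i+1$ otherwise. His Problem 3.2 (arXiv numbering) asks for a proof that $(m-1)!\operatorname{vol}\Pi_\sigma$ is an integer, and for a combinatorial interpretation.

**Corollary 11.** $(m-1)!\operatorname{vol}\Pi_\sigma=\nu(\sigma)$, *the number of helices of $\sigma$.*

*Proof.* In a block of length at least 2, the entries of colour 1 are exactly those with $\sigma_i>i$. So $\Pi_\sigma$ is the closure of the region (6), whose other inequalities follow from $\xi_1<\dots<\xi_m$. This region contains $\nu(\sigma)$ alcoves. An alcove is specified by the integer parts of $\xi_2,\dots,\xi_m$ and the order of their fractional parts, so it has volume $1/(m-1)!$. ∎

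The integrality here is an instance of the theory of alcoved polytopes of Lam and Postnikov [11]. Theorem 2 shows that weighting these same alcoves by $q^{E}$ gives the exact popularity of $\sigma$ for every $n$.
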